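\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\fl}{\operatorname{flip}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Mutants and $SU(3)_q$ invariants by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proof without computer is given of the theorem of Morton and Ryder that the
$SU(3)_q$ invariant for a $15$--dimensional module distinguishes the Conway and
Kinoshita--Terasaka knots. The difference is a sum of two terms, which cannot
cancel because one vanishes to order $13$ at $q=1$ and the other to even order.
Evaluating both terms recovers the exact difference polynomial.
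\end{abstract}

\section{Introduction}

Morton and Cromwell \cite{MC} showed that a quantum invariant agrees on mutant
knots whenever the tensor square of the colouring module is multiplicity free.
Morton and Ryder \cite{MR} then proved that the $SU(3)_q$--module $V$ with Young
diagram $[3,1]$ does separate the Conway knot $C$ from the Kinoshita--Terasaka
knot $KT$. Their proof is a Maple calculation with a $225\times225$ $R$--matrix.
Later calculations for mutants, including those of Morton \cite{M}, of Nawata,
Ramadevi and Singh \cite{NRS} and of Bishler et al.\ \cite{B}, cover other
colours, ranks and knots. They too rely on machines, and we know of no earlier
proof by hand.

In this paper we give such a proof. It uses no $6j$--symbols, and no $R$--matrix
is written out. The inequality of the invariants is proved in sections 2--4,
where the only polynomials needed are short products. Section 5 supplies the one
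further number needed for the exact difference. The skein-theoretic part of
\cite{MR} is independent of this theorem and is not discussed.

\subsection{Background}

Write $\sigma$ for the positive half twist on two strings. Let $T$ be the pretzel
tangle with two vertical columns, $\sigma^{-2}$ on the left and $\sigma^3$ on the
right. Let $\overline T$ be $T$ with all crossings switched, and let $T^\circ$ be
$T$ turned over about the vertical axis, so that its columns are exchanged. Let
$X$ be the clasp obtained by rotating $\sigma^2$ through a right angle in the
plane. Stacking tangles vertically, we have
\[
KT=\text{closure of }X\,\overline T\,T,\qquad
C=\text{closure of }X\,\overline T\,T^\circ .
\]
These are the standard $12$--crossing diagrams, made by inserting a full twist in
the pretzel links $(3,-2,2,-3)$ and $(3,-2,-3,2)$; see \cite{KT} and
\cite[section 1.1]{OS}. The opposite clasp gives the mirror images. We orient the
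knots so that between consecutive tangles the left string runs down and the right
string runs up. Both diagrams then have writhe $-2$.

We shall use the presentation of $T$ as a $3$--braid with its third string closed
on the right:
\begin{equation}\label{braid}
T=\tr_3(\sigma_2\sigma_1^2\sigma_2^2).
\end{equation}
To see this, write the braid as $(\sigma_2\sigma_1^2\sigma_2^{-1})\sigma_2^3$. In
the bracket, string 1 reaches past string 2 and clasps string 3. Swing the closing
arc to the left of the twist $\sigma_2^3$, on the side on which string 1 passes.
The clasp becomes the left column, and it reads $\sigma^{-2}$ because the closing
arc runs downwards.

\subsection{Choice of method}

The reduction of mutation to spaces of highest weight vectors comes from
\cite{MC,MR}; see also \cite{NRS}. In \cite{MR} the tangles act on $V\otimes V$,
where the mutation affects two $2\times2$ blocks. We let them act on
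$V^*\otimes V$. There the mutation fixes the $2\times2$ blocks and only exchanges
some eigenvalues. Since $T$ occurs together with its mirror image, the difference
becomes a weighted sum of two norms $\tau(s)\tau(s^{-1})$.

The eigenvalues are found by letting the highest weight on one string vary. They
become Laurent polynomials in that weight, and Weyl symmetry and evident zeros
determine most of what we need. The tools for this step are borrowed. The trace
functions of section 3 are those of Etingof and Kirillov \cite{EK}, whose theory
includes the product formula for the $10$--dimensional module. The restriction to
Verma submodules in section 4 is the idea behind the dynamical Weyl group of
Tarasov, Varchenko and Etingof; see \cite{EV}. The recursion \eqref{rec} is a form
of the adjoint action studied by Joseph and Letzter \cite{JL}, and the trace $j+1$
in section 2 is a case of Jantzen's twining character formula. We prove the cases
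that we use.

\subsection{Result of the calculation}

Put $s=e^{h/2}$, $q=s^2$, $\{n\}=s^n-s^{-n}$ and $[n]=\{n\}/\{1\}$. Let $J(K)$ be
the $SU(3)_q$ invariant of the zero-framed knot $K$ coloured by $V$, with value
$[3][5]$ on the unknot.

\begin{thm}[Morton and Ryder]\label{main}
{\rm(a)} The invariants $J(KT)$ and $J(C)$ are different. Their expansions differ
in the coefficient of $h^n$ for some $n\le13$.

{\rm(b)} With $r(q)=1+q^3+q^8-q^9-q^{12}$, the difference $J(KT)-J(C)$ is
\[
s^{13}\{1\}^2\{2\}\{3\}^2\{4\}^2\{5\}\{7\}\{8\}^2
\Bigl(\{2\}\{7\}(1+q^3+q^5)-s\{1\}^2\{4\}\,r(q)\,r(q^{-1})\Bigr).
\]
\end{thm}

On multiplying out, the large bracket is $s^{-22}\{1\}\{6\}P(q)$, where
\begin{align*}
P(q)={}&q^{23}-q^{22}+2q^{20}-4q^{19}+2q^{18}+3q^{17}-4q^{16}+6q^{15}-q^{14}
-3q^{13}+6q^{12}\\
&-4q^{11}+4q^{10}+2q^9-5q^8+5q^7-2q^6-2q^5+4q^4-2q^3+q-1.
\end{align*}
So (b) is the polynomial of \cite{MR}, which was given there up to a power of $s$.
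Its leading term is $7\cdot 8^2\cdot7\cdot6\cdot5\cdot4^2\cdot3^2\cdot2\,h^{13}$.
The coefficient of $h^{13}$ in $J$ is a Vassiliev invariant of type at most $13$
\cite{BL}, and it therefore separates the two knots.

\subsection{The quantum group $SU(3)_q$}

We use the following standard facts \cite{CP,Ja,RT}, with $s$ generic. The
generators $E_i,F_i,K_i=s^{H_i}$, $i=1,2$, satisfy
$[E_i,F_j]=\delta_{ij}(K_i-K_i^{-1})/\{1\}$ and the Serre relations, and
\[
\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad
\Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i .
\]
The $R$--matrix is $R=s^{(\wt,\wt)}(1+\cdots)$, where $(\alpha_i,\alpha_i)=2$. Each
omitted term applies a product of $E$'s to the first factor and a product of $F$'s
of the opposite weight to the second. We have $R\Delta=\Delta^{\rm op}R$ and
$(\Delta\otimes1)R=R_{13}R_{23}$. The crossing $\sigma$ acts as $\fl\circ R$, and the
full twist as $D=R_{21}R$. Closing a string on the right is the partial trace
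against $K_{2\rho}=s^{(2\rho,\wt)}$. The full quantum trace is written $\Tr$.

Let $V_\nu$ be the irreducible module of highest weight $\nu=(\nu_1,\nu_2)$. Its
dual has highest weight $\nu^*=(\nu_2,\nu_1)$, and its quantum dimension and
framing factor are
\[
d_\nu=[\nu_1+1][\nu_2+1][\nu_1+\nu_2+2]/[2],\qquad \theta_\nu=s^{(\nu,\nu+2\rho)} .
\]
On a summand $V_\nu$ of $V_\mu\otimes V_\kappa$ the full twist is
$\theta_\nu/\theta_\mu\theta_\kappa$. A downward string coloured $A$ counts as an
upward string coloured $A^*$. Switching all crossings of a tangle replaces $s$ by
$s^{-1}$ in its eigenvalue on a summand of multiplicity one; a bar denotes this
substitution.

Write $A[w]$ for a weight space and $M_\mu$ for a Verma module, with highest weight
vector $v_\mu$. Two Verma modules with integral highest weights $\mu,\mu'$ have the
same central character just when $\mu+\rho$ and $\mu'+\rho$ are Weyl conjugate.

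Our module is $V=V_\lambda$ with $\lambda=(2,1)$ and $\theta_\lambda=s^{32/3}$. We
have
\begin{equation}\label{dec}
V^*\otimes V=V_{0,0}\oplus2V_{1,1}\oplus2V_{2,2}\oplus V_{3,3}
\oplus(V_{3,0}\oplus V_{0,3})\oplus(V_{4,1}\oplus V_{1,4}).
\end{equation}
For the last four summands let $T_\nu$ and $x_\nu$ be the scalars by which $T$ and
$X$ act, and put
\[
\tau_\nu=T_\nu-T_{\nu^*}.
\]
Finally, put $p=q^{-1}$ and $\br n=1-p^n=s^{-n}\{n\}$. The sign $\doteq$ means
equality up to sign and a power of $s^{1/3}$.

\section{The effect of mutation}

\begin{lem}\label{turn}
The operator $T^\circ$ agrees with $T$ on the self-dual isotypic pieces of
$V^*\otimes V$. On each of the other four summands $V_\nu$ it acts as $T_{\nu^*}$.
\end{lem}

\begin{proof}
The automorphism $\varpi$ exchanging the indices $1$ and $2$ preserves $\Delta$,
$R$ and $K_{2\rho}$. Identify $V^*$ with $V^\varpi$, the space $V$ with its action
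twisted by $\varpi$. Then $V^*\otimes V$ and $V\otimes V^*$ have the same underlying
space. On it the two colourings of $T$ give the same linear map, and the two
colourings of $\sigma$ give the same map $\Omega$. Turning over is conjugation by a
half twist, so $T^\circ=\Omega T\Omega^{-1}$.

As a self-map of $V^*\otimes V$, the map $\Omega$ carries highest weight vectors of
type $\nu$ to those of type $\nu^*$. This proves the second claim. For the first we
show that the restriction $\Omega_j$ of $\Omega$ to the highest weight vectors of
type $(j,j)$ is a scalar. Its square is the full twist, which is a scalar, so the
multiplicities of its two possible eigenvalues can be found at $s=1$.

At $s=1$ the map $\Omega$ is the flip of $V\otimes V$, with trace $15$. On the
isotypic piece of type $(j,j)$ it is $\Omega_j\otimes\omega_j$, where $\omega_j$ is
the involution of $V_{j,j}$ which implements $\varpi$ and fixes the highest weight
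vector. The trace of $\omega_j$ is $j+1$. Indeed, the flip of
$V_{j,0}^\varpi\otimes V_{j,0}$ has trace $\binom{j+2}2$. Multiplication by the
symmetric invariant $e_1\otimes e_3-e_2\otimes e_2+e_3\otimes e_1$ embeds
$V_{j-1,0}^\varpi\otimes V_{j-1,0}$ in this module, compatibly with the flips, and
the cokernel is $V_{j,j}$.

The summands which are not self-dual contribute nothing to the trace of $\Omega$.
So \eqref{dec} gives
\[
15=\sum_{j=0}^3(j+1)\tr\Omega_j\le1+2\cdot2+3\cdot2+4=15 .
\]
Equality forces every involution $\Omega_j$ to be the identity.
\end{proof}

We shall see in lemma \ref{clasp} that $x_\nu=x_{\nu^*}$. Now
$J(KT)-J(C)=\theta_\lambda^2\Tr\bigl(X\overline T(T-T^\circ)\bigr)$, and by lemma
\ref{turn} only four summands contribute. Collecting them in dual pairs gives
\begin{equation}\label{two}
J(KT)-J(C)=\theta_\lambda^2\bigl(d_{3,0}\,x_{3,0}\,\tau_{3,0}\overline\tau_{3,0}
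+d_{4,1}\,x_{4,1}\,\tau_{4,1}\overline\tau_{4,1}\bigr).
\end{equation}

\section{The clasp}

\begin{lem}\label{clasp}
Put $z=q^{-23/3}(1-q)(1-q^2)(1-q^4)$. Then
\[
x_{3,0}=x_{0,3}=(1+q^3+q^5)\,z,\qquad x_{4,1}=x_{1,4}=(1-q)\,z .
\]
\end{lem}

\begin{proof}
Let $N$ be one of the four modules in question. Take a finite-dimensional module
$A$ with weight basis $e_k$ and dual basis $e^k$, and a module map
$\psi\colon A^*\otimes A\to N$. The cup in $A^*\otimes A$ is
$\sum e^k\otimes K_{2\rho}^{-1}e_k$. For any highest weight module $M$ define
\[
\xi_M=(1\otimes\psi)(D_{M,A^*}\otimes1)(1\otimes{\rm cup})\colon M\to M\otimes N .
\]
This is a module map, natural in $M$. If $M$ has highest weight $\mu$, the
triangular form of $R$ shows that the component of $\xi_M(v_\mu)$ along $v_\mu$ is
\[
\Psi(\mu)=\sum_k q^{-(\mu+\rho,\,\wt e_k)}\,\psi(e^k\otimes e_k).
\]
When $A=V_\kappa$ we can write $\Psi(\mu)=q^{-(\mu+\rho,\kappa)}G(y_1,y_2)$, where
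$y_i=q^{\mu_i+1}$ and $G$ is a polynomial with values in $N$. The weight
$\kappa-i\alpha_1-j\alpha_2$ contributes to the coefficient of $y_1^iy_2^j$. The
constant term is $g=\psi(v_\kappa^*\otimes v_\kappa)$. It is non-zero if $\psi$ is,
since $v_\kappa^*\otimes v_\kappa$ generates $A^*\otimes A$.

For $A=V$, the definition of the clasp gives
$\psi X=({\rm cap}\otimes1)(1\otimes\xi_V)$. Evaluating on
$v_\lambda^*\otimes v_\lambda$, we find that its eigenvalue $x$ on $N$ satisfies
\begin{equation}\label{xval}
x\,g=\Psi(\lambda)=q^{-23/3}\,G(q^3,q^2).
\end{equation}

We claim that $G$ is always divisible by
\[
Z=(1-y_1/q)(1-y_2/q)(1-y_1y_2/q).
\]
The module $N$ does not occur in $V_{n,0}^*\otimes V_{n,0}=\bigoplus_{j\le n}V_{j,j}$,
so $\xi$ vanishes on $V_{0,n}$ and $V_{n,0}$ for all $n$. This gives the first two
factors. For the third, fix $k\ge1$ and consider the component of $\xi(F_1^kv_\mu)$
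along $F_1^kv_\mu$ in the Verma module with $\mu=(n,0)$. It is a Laurent polynomial
in $s^{n/3}$. It vanishes for $n\ge k$, when $F_1^kv_\mu$ survives in $V_{n,0}$, so
it also vanishes for $n=k-1$. In that case $F_1^kv_\mu$ is a highest weight vector
of weight $(-k-1,k)$. Hence $\Psi(-k-1,k)=0$ for all $k\ge1$, and these points lie
on $y_1y_2=q$. The claim follows.

Let $N$ be $V_{3,0}$ or $V_{0,3}$, and take a non-zero $\psi$ for $A=V_{1,1}$. Then
$G$ has degree at most two in each variable, so $G=Zg$. Extend $\psi$ to
\[
A=V_{1,0}\otimes V_{1,1}=V\oplus V_{0,2}\oplus V_{1,0}
\]
by contracting the two factors $V_{1,0}^*$ and $V_{1,0}$. This multiplies $\Psi$ by
the character of $V_{1,0}$ at $q^{-(\mu+\rho)}$. The function $\Psi$ is additive
over the summands of $A$, and the last two contribute zero because $N$ does not
occur in their endomorphisms. So for $A=V$ we have $G=Z\,(1+y_1+y_1y_2)\,g$.

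Let $N$ be $V_{4,1}$ or $V_{1,4}$, with $A=V$. The polynomial $G(y_1,q^2)$ has degree
at most three. It vanishes at $y_1=q^{\pm1}$ by the claim, and at $y_1=q^2$ because
$N$ does not occur in $V_{1,1}^*\otimes V_{1,1}$. Also $G(0,y_2)$ is linear, so by
the claim it is $(1-y_2/q)g$. Therefore
\[
G(y_1,q^2)=(1-q)(1-y_1/q)(1-y_1/q^2)(1-qy_1)\,g .
\]
In both cases \eqref{xval} gives the stated value.
\end{proof}

\section{The pretzel tangle}

Colour the left string of $T$ by $W$ and the right string by $N$, both upwards. By
\eqref{braid} the resulting operator is
\[
T=\tr_3(D_{W\otimes N,N}\,\sigma_2).
\]
For irreducible $W,N,L$, with $L$ of multiplicity one in $W\otimes N$, write
$t(W,N;L)$ for its eigenvalue on $L$. The next lemma lets us choose which of $N$
and $L$ to put on the knotted string.

\begin{lem}\label{swap}
We have $t(W,N;L)/\theta_N=t(W^*,L;N)/\theta_L$.
\end{lem}

\begin{proof}
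Choose $\phi\colon L\to W\otimes N$ and $\psi\colon W\otimes N\to L$ with
$\psi\phi=1$, and put
\[
H=(1\otimes\psi)(\sigma^{-1}\phi\otimes1)\colon L\otimes N\to N\otimes L .
\]
The diagram of $H$ is a pair of vertical strings joined by a rung coloured $W$.
Such maps form a one-dimensional space. By naturality
$\sigma H=(\psi\otimes1)\sigma_2(\phi\otimes1)$, so
$\Tr(\sigma H)=\theta_Nd_L$ and $\Tr(\sigma^3H)=t(W,N;L)\,d_L$. Thus
\[
t(W,N;L)/\theta_N=\Tr(\sigma^3H)/\Tr(\sigma H).
\]
This ratio is unchanged when $H$ is rescaled or replaced by $\sigma H\sigma^{-1}$.
The latter is the same diagram turned over, which is a rung for the triple
$(W^*,L;N)$.
\end{proof}

Now fix an irreducible finite-dimensional module $N$, and let $W$ be a Verma module
$M_\mu$. Define
\[
m_{w,u}=\text{the trace of }\fl\circ D\text{ on }N[w]\otimes N[u].
\]
More precisely, we follow $\fl\circ D$ by projection to this subspace before taking
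the trace. The quotient of $M_\mu\otimes N$ by the images of $F_1$ and $F_2$ is
identified with $N$ by $e\mapsto[v_\mu\otimes e]$. The module map $T$ acts on this
quotient. Let $t_w(\mu)$ be its trace on $N[w]$. If $\dim N[w]=1$ and $V_{\mu+w}$
occurs in $V_\mu\otimes N$, passing to the quotient $V_\mu$ of $M_\mu$ shows that
\[
t(V_\mu,N;V_{\mu+w})=t_w(\mu).
\]

\begin{lem}\label{poly}
We have $t_w(\mu)=\sum_u m_{w,u}\,s^{(2\mu+w+2\rho,\,u)}$. The coefficients satisfy
$m_{\omega w,\omega u}=m_{w,u}$ for every $\omega$ in the Weyl group.
\end{lem}

\begin{proof}
Write $D_{W\otimes N,N}\,\sigma_2=R_{3,12}\,R_{13}\,(R_{23}\sigma_2)$. The bracket is
$\fl\circ D$ on the last two factors. Consider the terms of the partial trace in
which the third factor has weight $u$. On $v_\mu$ the operator $R_{13}$ acts as
$s^{(\mu,u)}$. Modulo the images of the $F_i$, the operator $R_{3,12}$ acts as
$s^{(\mu+w,u)}$. Closing the string contributes $s^{(2\rho,u)}$. This proves the
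formula.

If $\mu$ is far from the walls of the Weyl chambers, central characters split
$M_\mu\otimes N$ into summands consisting of $\dim N[w]$ copies of $M_{\mu+w}$. On
each, $T$ acts through a matrix with trace $t_w(\mu)$. Take such a $\mu$ dominant,
let $\omega$ be a simple reflection, and put $\omega\cdot\mu=\omega(\mu+\rho)-\rho$.
The submodule $M_{\omega\cdot\mu}\otimes N$ splits in the same way. Its summand for
$\omega w$ consists of $\dim N[w]$ copies of $M_{\omega\cdot(\mu+w)}$, and it lies in
the summand of $M_\mu\otimes N$ for $w$. Since $M_{\mu+w}$ contains exactly one copy
of $M_{\omega\cdot(\mu+w)}$, the two matrices for $T$ are conjugate. Hence
$t_{\omega w}(\omega\cdot\mu)=t_w(\mu)$. Compare the coefficients of the exponentials
in $\mu$.
\end{proof}

The coefficients which involve the highest weight $\kappa$ of $N$ are easy to find.
Let $v$ be the highest weight vector, and define operators $\Pi(e)$ on $N$, linear
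in $e\in N$, by
\[
(v^*\otimes1)R(e\otimes e')=s^{(\kappa,\,\wt e')}\,\Pi(e)e' .
\]
Applying $v^*\otimes1$ to $R\,\Delta F_i=\Delta^{\rm op}F_i\,R$ gives
\begin{equation}\label{rec}
\Pi(v)=1,\qquad \Pi(F_ie)=F_i\,\Pi(e)-s^{-(\alpha_i,\,\kappa+\wt e)}\,\Pi(e)F_i .
\end{equation}
Let $\pi_u$ be the trace of $e\mapsto\Pi(e)v$ on $N[u]$. Both $R(v\otimes e)$ and
$(v^*\otimes1)R_{21}$ involve only the leading term of $R$, so
\begin{equation}\label{row}
m_{\kappa,u}=m_{u,\kappa}=s^{(\kappa,\kappa+u)}\,\pi_u .
\end{equation}

\begin{lem}\label{ten}
We have $\tau_{3,0}\doteq\{1\}\{2\}\{3\}\{7\}\{8\}$.
\end{lem}

\begin{proof}
Take $N=V_{3,0}$. By lemma \ref{swap} and the symmetry $\varpi$,
\[
\tau_{3,0}\doteq t(V,N;V)-t(V^*,N;V^*)=t_0(\lambda)-t_0(\lambda^*).
\]
The weight $\lambda^*+\rho$ is Weyl conjugate to $-(\lambda+\rho)$, so by lemma
\ref{poly} this is
\[
\sum_u m_{0,u}\bigl(q^{(\lambda+\rho,u)}-q^{-(\lambda+\rho,u)}\bigr).
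\]
The weights of $N$ are zero, the six roots and the three conjugates of
$\kappa=(3,0)$. Since $m_{0,u}$ is constant on Weyl orbits, zero and the roots
contribute nothing. On the other three weights $(\lambda+\rho,u)$ takes the values
$8,-1,-7$. The sum is therefore
\[
m_{0,\kappa}\bigl(\{16\}-\{2\}-\{14\}\bigr)=m_{0,\kappa}\{1\}\{7\}\{8\}.
\]
The space $N[0]$ is spanned by $e=F_2F_1^2v$. By \eqref{rec} we have
$\Pi(F_1^2v)=\br3\br2F_1^2$, and $F_2v=0$ then gives $\Pi(e)v=\br3\br2e$. So
$m_{0,\kappa}\doteq\{2\}\{3\}$ by \eqref{row}.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(a)]
Consider orders of vanishing at $h=0$ in \eqref{two}. The quantum dimensions have
order $0$. By lemmas \ref{clasp} and \ref{ten} the first term has order
$3+5+5=13$. In the second term $x_{4,1}$ has order $4$, and the other factor is
$\tau_{4,1}(h)\,\tau_{4,1}(-h)$. So the second term is zero or has even order. The
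sum is therefore non-zero, of order at most $13$.
\end{proof}

\section{The explicit difference}

It remains to find $\tau_{4,1}$. We now take $N=V$, and write its weights as triples
$u=u_1u_2u_3$ with sum $4$, permuted by the Weyl group. Thus $\lambda=310$ and
$(\alpha_i,u)=u_i-u_{i+1}$. The weights $211$, $121$ and $112$ have multiplicity two,
and the other nine have multiplicity one. We have
\[
T_{4,1}=t_{301}(\lambda^*),\qquad T_{1,4}=t_{220}(\lambda^*).
\]
By Weyl symmetry it is enough to know $m_{310,u}$ and $m_{220,u}$. Throughout this
section we divide $D$, and hence every $m_{w,u}$, by $s^{2(\lambda,\lambda)}$. Put
$c=\br1\br2$.

\begin{lem}\label{table}
The coefficients are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
u& m_{310,u}& m_{220,u}\\ \hline
310&1&p\br2\\
220&p\br2&p^2+p\br2^2\\
130&p^2c&p\br2\\ \hline
301&s^{-1}\br1&p^2c\\
211&s^{-3}(\br1+\br2)&p(\br2-c^2)\\
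121&2s^{-5}c&p(\br2-c^2)\\
031&s^{-7}c\br1&p^2c\\ \hline
202&p^2c&p^3c(1-p^2+p^3)\\
112&p^3c(2+p^3)&p^3c(2+p-2p^2+2p^3-p^5)\\
022&p^4c\br1(1+p^3)&p^3c(1-p^2+p^3)\\ \hline
103&s^{-7}c\br1&p^4c\br1(1+p^3)\\
013&s^{-9}c\br1(1+p^2+p^3)&p^4c\br1(1+p^3)
\end{array}
\]
\end{lem}

\begin{proof}
Write $a=F_1$ and $b=F_2$, so that $a^3v=b^2v=b^3av=0$. The Serre relation
$[2]bab=b^2a+ab^2$ and its companion give
\[
ab^2a=ba^2b,\qquad [3]bab^2=b^3a+[2]ab^3,\qquad [3]b^2ab=ab^3+[2]b^3a,
\]
and the same identities with $a$ and $b$ exchanged. In particular $ab^2a^2v$ and
$a^2b^2av$ both equal $\frac{[2]}{[3]}ba^3bv$. Each formula below follows from an
earlier one by a single use of \eqref{rec}:
\begin{gather*}
\Pi(av)=\br2a,\qquad\Pi(bv)=\br1b,\qquad\Pi(a^2v)=ca^2,\\
\Pi(bav)=\br2(ba-s^{-3}ab),\qquad\Pi(abv)=\br1(ab-s^{-5}ba),\\
\Pi(ba^2v)=c(ba^2-p^2a^2b),\qquad\Pi(a^2bv)=c(a^2b-p^2ba^2),\\
\Pi(b^2av)=c(b^2a-p\,ab^2),\\
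\Pi(ab^2av)=c\bigl((1+p^3)ab^2a-p\,a^2b^2-p^2b^2a^2\bigr),\\
\Pi(b^2a^2v)=c\bigl(b^2a^2-(p+p^2)ab^2a+p^3a^2b^2\bigr),\\
\Pi(b^3a^2v)=c\br1\bigl(b^3a^2-p[2]ab^3a+p^2a^2b^3\bigr),\\
\Pi(a^2b^2av)v=c\br1(1+p^3)\,a^2b^2av,\qquad
\Pi(ab^3a^2v)v=c\br1(1+p^2+p^3)\,ab^3a^2v .
\end{gather*}
With $v$, the arguments of $\Pi$ form bases of all weight spaces except $V[031]$.
Reading off diagonal entries gives $\pi_u$, and then
$m_{310,u}=s^{-(\lambda,\lambda-u)}\pi_u$ by \eqref{row}. The missing entry is
$m_{310,031}=m_{103,310}=m_{310,103}$. This completes the first column.

In the second column, the six entries with $u$ a permutation of $310$ come from the
first column by Weyl symmetry and \eqref{row}.

Next we find $m'=m_{220,022}=m_{220,202}=m_{202,220}$. Put $e=b^2av$, so that
$E_1e=0$ and $K_1e=qe$. Then $m'$ is the coefficient of $av\otimes e$ in
$D(e\otimes av)$. The component of the same vector in $v\otimes V$ is
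\[
v\otimes p^4\,\Pi(e)av=v\otimes p^4c\,(b^2a^2v-p\,ae).
\]
Now $E_1$ takes both $b^2a^2v$ and $ae$ to $[2]e$, and takes $e\otimes av$ to
$[2]e\otimes v$. Since $D$ commutes with $E_1$, comparing coefficients of
$v\otimes e$ gives
\[
m_{202,310}=qm'+p^4c\br1,\qquad\text{so}\qquad m'=p^3c(1-p^2+p^3).
\]

Finally, suppose that $\mu_1=0$. The inclusion $M_{\mu-\alpha_1}\subset M_\mu$
induces the map $-F_1$ on the quotients of section 4, and this is an isomorphism
$V[310]\to V[220]$. Hence $t_{220}(\mu)=t_{310}(\mu-\alpha_1)$. Varying $\mu_2$ in
lemma \ref{poly} separates the values of $u_3$, and gives
\[
\sum_{u_3=k}m_{220,u}\,s^{u_1-u_2}=\sum_{u_3=k}m_{310,u}\qquad(k=0,1,2,3).
\]
For $k=0,1,2$ these equations determine the remaining entries $m_{220,220}$,
$m_{220,211}=m_{220,121}$ and $m_{220,112}$. The equation for $k=3$ holds with the
values already found, which is a check on them.
\end{proof}

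\begin{proof}[Proof of theorem \ref{main}(b)]
For $w=301$ and $w=220$ the weight $2\lambda^*+w+2\rho$ is $(7,5)$ and $(4,8)$
respectively. As triples these are $(12,5,0)$ and $(12,8,0)$. Apply lemma \ref{poly},
exchanging the last two coordinates in the first case. After removal of the common
factor $s^{40/3}$, the table gives
\begin{align*}
T_{4,1}&=\sum_u m_{310,u}\,s^{12u_1+5u_3-36}\\
&=p^{-2}-p^{-1}+1+2p^5-p^6-p^9+c\,\bigl(p^3+p^8-p^9+2p^{10}+2p^{12}\\
&\qquad+p^{13}+p^{14}+p^{15}-p^{16}+2p^{17}-p^{18}-p^{21}\bigr),\\[4pt]
T_{1,4}&=\sum_u m_{220,u}\,p^{5u_3-u_1+u_2}\\
&=p^{-1}+p^2-p^3+p^5-p^9+c\,\bigl(p^4-p^5+p^6+p^9+p^{11}+p^{13}+2p^{14}\\
&\qquad-p^{15}+2p^{16}-p^{17}+p^{18}-p^{19}+p^{20}-p^{22}+p^{23}-p^{24}\bigr).
\end{align*}
The parts outside the brackets differ by $c\,(p^{-2}-p^{-1}+1-p-p^3)$. Subtracting,
we find
\begin{align*}
\tau_{4,1}&\doteq c\,(1-p+p^2-p^3)
(1-p^6-p^9-p^{11}+p^{14}+p^{15}-p^{16}+p^{17}+p^{19}-p^{23})\\
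&=\br1^2\br4\cdot\br3\br8\,r(p).
\end{align*}
Since $\overline{\{n\}}=-\{n\}$, this and lemma \ref{ten} give
\[
\tau_{3,0}\overline\tau_{3,0}=-\{1\}^2\{2\}^2\{3\}^2\{7\}^2\{8\}^2,\qquad
\tau_{4,1}\overline\tau_{4,1}=-\{1\}^4\{3\}^2\{4\}^2\{8\}^2\,r(q)\,r(q^{-1}).
\]
Substitute these in \eqref{two}, together with lemma \ref{clasp} and
\[
\theta_\lambda^2z=-s^{13}\{1\}\{2\}\{4\},\qquad d_{3,0}=[4][5]/[2],\qquad
d_{4,1}=[5][7].
\]
The two terms of \eqref{two} become the two terms of the stated formula.
\end{proof}

\end{document}
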